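\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\cc{{\mathbb C}}
\def\ff{{\mathbb F}}
\def\cs{\mathbin{\#}}
\def\ct{c_4^{\rm top}}
\def\ut{u_s^{\rm top}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cE{{\mathcal E}}
\def\cB{{\mathcal B}}
\def\cY{{\mathcal Y}}
\def\cV{{\mathcal V}}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\ext{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The topological slicing number can exceed the clasp number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
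Crossing changes that turn a knot into a slice knot produce an immersed disk in the four-ball, so the slicing number is at least the four-dimensional clasp number. Owens and Strle asked whether the two are always equal. We show that in the locally flat category they are not, and that the difference can be arbitrarily large. In our examples the signature function determines the clasp number. The excess is detected by signatures of $p$--group covers of Heisenberg type, which are sensitive to whether the double point loops of a disk come from the knot group. The smooth case of the question remains open.
\end{abstract}

\maketitle

\section{Introduction}

The unknotting number has two familiar four-dimensional relatives. The {\it slicing number} $u_s(K)$ of a knot $K\subset S^3$ is the least number of crossing changes that turn $K$ into a slice knot. The {\it clasp number} $c_4(K)$ is the least number of double points of a generically immersed disk in $B^4$ with boundary $K$. Capping off the trace of the crossing changes with a slice disk shows that $c_4(K)\le u_s(K)$.

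Both invariants are known to differ from the four-genus; see \cite{liv-slicing,owens} for the first and \cite{ds,fp,my} for the second. Telling them apart from each other is harder. Owens and Strle \cite{os} showed that the slicing obstruction of \cite{owens} applies to all immersed disks, and that $u_s=c_4$ for prime knots of at most ten crossings. Livingston's signature bounds \cite{liv-sig}, which were the starting point for this work, also apply equally to the two invariants. Owens and Strle asked whether $u_s(K)=c_4(K)$ for every knot. They proved that this equality and the slice-ribbon conjecture are together equivalent to the assertion that every knot bounds a ribbon immersed disk realizing its clasp number.

There are obstructions, such as that of Park and Powell \cite{pp}, that apply to ribbon disks and are not known to apply to general ones. They are of no direct help here, since the slice disk at the end of a sequence of crossing changes is arbitrary. One needs an obstruction that survives gluing on any embedded disk, and yet fails for some immersed disk. One must then construct that disk.

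We carry out both steps in the locally flat category. Let $\ut(K)$ be the least number of crossing changes that make $K$ topologically slice, and let $\ct(K)$ be the clasp number defined with locally flat immersions. We construct knots with $\ut(K)>\ct(K)$. As far as we know, no example of strict inequality was previously known in either category. Our disks come from Freedman's theorem, and we do not settle the smooth question, which is the one stated in \cite{os}. From here on, disks are locally flat and ``slice'' means topologically slice.

\subsection{Outline and summary of results}

Let $\Lambda=\zz[t,t^{-1}]$. A sequence of crossing changes from $K$ to a slice knot, together with a slice disk, determines a four-manifold $W$ with $H_1(W)=\zz$ that is bounded by zero surgery on $K$. We call it a {\it slicing manifold} for $K$; it is described in Section~\ref{sec:heis}. That section contains the proof of our key observation.

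\begin{prop}\label{prop:key}
Let $W$ be a slicing manifold for $K$. Let $\bar H$ be a quotient $\Lambda$--module of $H_1(W;\Lambda)$ that is free abelian of finite rank, and let $\bar A\subset \bar H$ be the image of the Alexander module of $K$. Let $g$ and $h$ lie in the commutator subgroup of the group of $K$, and suppose that for an odd prime $p$ some $t$--invariant alternating form $\bar A\times\bar A\to\ff_p$ is nonzero on their images. Then there are a finite $p$--group $P$ and a homomorphism $\pi_1(W)\to P\rtimes\zz$, lifting the abelianization, under which $[g,h]$ is nontrivial.
\end{prop}

The form is not required to extend to $\bar H$. This is what fails for general immersed disks, and Sections~\ref{sec:group}, \ref{sec:relators} and \ref{sec:disks} construct disks for which it fails. Section~\ref{sec:group} builds a polycyclic group $\Gamma$, which will be the group of the disk, and a finite index subgroup $\Gamma_0$, which will be the image of the knot group. Section~\ref{sec:relators} selects relations for $\Gamma$. In Section~\ref{sec:disks} these are imposed by finger moves, and the boundary knot is then altered until its signature function accounts for every double point.

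In Section~\ref{sec:bounds} we combine these to prove the main theorem.

\begin{theorem}\label{thm:main}
There is an integer $c>0$ such that for every $m\ge1$ there is a knot $K$ with
$$\ct(K)=64cm\qquad\text{and}\qquad \ut(K)\ge 64cm+m.$$
\end{theorem}

Theorem~\ref{thm:main} follows from a statement that keeps track of signs. It shows that the extra crossing changes cannot be traded for any number of changes of the opposite sign.

\begin{theorem}\label{thm:signs}
There is an integer $c>0$ such that for every $n\ge1$ there is a knot $K$ with the following properties.
\begin{enumerate}
\item $K$ bounds an immersed disk in $B^4$ with $cn$ positive and $cn$ negative double points, and every immersed disk bounded by $K$ has at least $cn$ double points of each sign.\vskip.05in
\item Every sequence of crossing changes from $K$ to a slice knot includes at least $cn$ changes from positive to negative and at least $cn+n/32$ changes from negative to positive.
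\end{enumerate}
\end{theorem}

\noindent{\bf Note.} The constant $c$ is the number of relators in Proposition~\ref{prop:relators}. We have not computed it.

Section~\ref{sec:smooth} describes what is left open.

\subsection{Example}
The arithmetic behind the construction is visible in a small model.

\begin{example}
Let $A=\zz[\frac12]a\oplus\zz[\frac12]b$, with $t$ acting as multiplication by $2$, and let $H=\frac13A$. In a nilpotent group of class two with abelianization $H$, commutators are described by $\ext H$, where $t$ acts as multiplication by $4$. A double point makes a meridian $x$ commute with a conjugate $gxg^{-1}$. If $g$ is central in the nilpotent group, this relation reads $(t-1)^2g=0$. Now
$$a\wedge b=(t-1)^2\Big(\frac a3\wedge\frac b3\Big),\qquad\text{while}\qquad a\wedge b\notin (t-1)\ext A=3\ext A.$$
So a double point can make $a$ and $b$ commute if $g$ is allowed to come from $H$, but not if $g$ must come from $A$.

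A crossing change could instead kill $a$ outright. To make that expensive, we will use a module whose order has roots on the unit circle, and arrange that the signature bound is sharp on both sides of these roots.
\end{example}

\subsection{Sources of the methods}
Imposing commutator relations by finger moves is due to Casson \cite{casson}. The resulting intersection forms, for exteriors with group $\zz$, were studied by Cha, Orr and Powell \cite{cop}. Removing infections along null-homotopic curves by topological surgery is an idea of Friedl and Teichner \cite{ft}, developed further in \cite{cft}. The use of $p$--group covers descends from Casson and Gordon \cite{cg}; see also \cite{cha-p}. Playing a large infection against the Cheeger--Gromov bound is a technique of Cochran and Teichner \cite{ct}. Comparing signatures on the two sides of a root, and combining signed bounds from different points of the circle, follow \cite{bf,liv-sig}.

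\section{A polycyclic group}\label{sec:group}

We write $[g,h]=ghg^{-1}h^{-1}$, and a prime on a group denotes its commutator subgroup. Our groups will have abelianization $\zz$, generated by a preferred element $x$. Conjugates of $x$ are called {\it meridians}, and $t$ denotes the action of $x$ by conjugation. Tensor and exterior products of $\Lambda$--modules are taken over $\zz$, with the diagonal action, unless another ring is indicated.

\subsection{Two polynomials}
Set
$$\Theta_1(s)=(s^2-4)(s+1)+1,\qquad \Theta_2(s)=(s^2-4)(s+1)s(s+5)+1,$$
and let $\Delta_1(t)=t^3\Theta_1(t+t^{-1})$, $\Delta_2(t)=t^5\Theta_2(t+t^{-1})$ and $\Delta=\Delta_1\Delta_2$. The $\Delta_i$ are monic and symmetric, of degrees $6$ and $10$, and $\Delta_i(1)=1$. Except in Proposition~\ref{prop:key}, $p$ will denote the prime $71$.

\begin{lemma}\label{lem:poly}\
\begin{enumerate}
\item Each $\Delta_i$ is irreducible and has a root $\omega_i$ on the unit circle. No root of $\Delta$ is a root of unity.
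\item The polynomials $t^2-1$ and $t^3-1$ are units in $\Lambda/(\Delta)$.
\item The quotient of two distinct roots of $\Delta$ is not a root of unity. The product of two roots of $\Delta$, distinct or not, is not a root of $\Delta$.
\item $\Delta_1(2)\equiv\Delta_2(2)\equiv0 \bmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $2$ the $\Theta_i$ are the irreducible polynomials $s^3+s^2+1$ and $s^5+s^3+1$. The signs of $\Theta_1$ at $-\frac52,-2,0,2$ are $-,+,-,+$. The signs of $\Theta_2$ at $-6,-5,-2,-\frac32,0,1,2$ are $-,+,+,-,+,-,+$. So $\Delta_i$ has two real roots $-\tau_i^{\pm1}$, where $1<\tau_1<2$ and $\tau_2>4$, and its other roots are non-real of modulus one. A non-real root $\omega$ has degree two over $\qq(\omega+\omega^{-1})$, so $\Delta_i$ is irreducible. This gives (1).

The value of $\Delta_i$ at $\pm1$ and at a primitive cube root of unity is a root of unity, which gives (2). For (4), we have $\Delta_1(2)=71$ and $\Delta_2(2)=67\cdot71$.

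For (3), note that $-\tau_i$ is the only root of $\Delta$ of modulus $\tau_i$. If $\mu/\mu'$ is a root of unity, apply a Galois automorphism to make $\mu=-\tau_i$; then $\mu'=\mu$. If $\mu\mu'=\mu''$, arrange that $\mu''=-\tau_i$. Since $\tau_2>\tau_1^2$, comparing moduli shows that one factor equals $\mu''$. The other is then $1$, which is not a root.
\end{proof}

By a theorem of Burde \cite{burde} there is a fibered knot $R_i$ with Alexander polynomial $\Delta_i$. Let $R=R_1\cs R_2$, with group $G$ and meridian $x$. Its Alexander module $A=A_1\oplus A_2$ is free abelian of rank $16$.

Write $\ff_p(\alpha)$ for $\ff_p$ with $t$ acting as $\alpha$. By Lemma~\ref{lem:poly}(4) and symmetry there are surjections
$$\chi_1\colon A\to A_1\to\ff_p(2),\qquad \chi_2\colon A\to A_2\to \ff_p(2^{-1}).$$
Fix $a\in A_1$ and $b\in A_2$ with $\chi_1(a)\ne0$ and $\chi_2(b)\ne0$. Since $\Delta_1$ and $\Delta_2$ are symmetric and coprime, $(t-1)^2$ has finite cokernel on $\Lambda a\otimes A_2$. Let $d$ be the order of that cokernel, and set
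$$H=A+\Lambda\,\frac ad\ \subset A\otimes\qq .$$
Then $A$ has finite index in $H$. Because $\Lambda\frac ad\cong\Lambda a$, we have
\begin{equation}\label{eq:divisible}
a\wedge b=d\Big(\frac ad\wedge b\Big)\in(t-1)^2\ext H.
\end{equation}

\subsection{A ribbon concordance}
By Lemma~\ref{lem:poly}(2) there is a monic polynomial $q=\sum q_jt^j\in\zz[t]$ for which $f=1+(t-1)q$ is congruent to $d$ modulo $\Delta$. In particular, $f$ and $\Delta$ have no common root. Choose $v\in G'$ with $(1-t)v=a$ in $A$. In $G*\langle x_0\rangle$ let
$$\epsilon_j=x^j(x_0x^{-1})x^{-j},\qquad w=v\prod_j\epsilon_j^{\,q_j},$$
and define
$$\Pi=\big(G*\langle x_0\rangle\big)\big/\big(x_0=wxw^{-1}\big).$$
Join $R$ to a split unknot with meridian $x_0$ by a band that follows $w$. The result is a knot $R^+$ and a ribbon concordance between $R$ and $R^+$. Its exterior $C$ has fundamental group $\Pi$, and the group of $R^+$ maps onto $\Pi$; see \cite{gordon}.

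The Alexander module of $\Pi$ is $(A\oplus\Lambda\epsilon_0)/(f\epsilon_0-a)$, an extension of $\Lambda/(f)$ by $A$. Sending $\epsilon_0$ to $a/d$ defines a surjection $\Pi\to H\rtimes\zz$.

\begin{lemma}\label{lem:finite}
If $\Pi_1$ has finite index in $\Pi'$, then $H_1(\Pi_1;\qq)$ is finite dimensional.
\end{lemma}

\begin{proof}
The group $\Pi'$ is generated by the $\epsilon_j$ and the finitely generated group $G'$. Let $l=\deg f$. Since $q$ is monic, the defining relation and its conjugates express $\epsilon_{j+l}$ in terms of $\epsilon_j,\dots,\epsilon_{j+l-1}$ and $G'$. Thus $\Pi'$ is an increasing union of subgroups with a bounded number of generators, and the same follows for $\Pi_1$.
\end{proof}

\subsection{The group $\Gamma$}
We need one lemma about modules. It rests on two classical results. First, finitely generated modules over the integral group ring of a polycyclic group are residually finite \cite{jategaonkar,roseblade}. Second, in a finite solvable irreducible linear group in characteristic $\ell$, the minimal polynomial of an element of order $\ell$ has degree at least $\ell-1$ \cite[Theorem B]{hh}.

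\begin{lemma}\label{lem:quadratic}
Let $N$ be a finitely generated nilpotent group, and let $N\rtimes\langle x\rangle$ be an extension in which $t^2-1$ and $t^3-1$ are surjective on $N/N'$. If $(x-1)^2$ annihilates a module $\cV$ over this extension, then $N$ acts trivially on $\cV$.
\end{lemma}

\begin{proof}
We may take $\cV$ to be finitely generated, and then, by residual finiteness, to have order a power of a prime $\ell$. The element $x$ acts with order a power of $\ell$. The image of $N$ in $\operatorname{Aut}(\cV)$ is the product of its Sylow subgroups. On the abelianization of the Sylow $\ell$--subgroup, $t-1$ is both nilpotent and surjective, so that subgroup is trivial.

The image of $N$ thus has order prime to $\ell$, and it suffices to treat composition factors. So let $\cV$ be simple. Then $x^\ell$ acts trivially. If $\ell\ge5$, the Hall--Higman theorem shows that $x$ acts trivially. In every case, one of $t^2-1$ and $t^3-1$ is both zero and surjective on the abelianization of the image of $N$. That image is nilpotent, so it is trivial.
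\end{proof}

Define $\Gamma$ to be the quotient of $\Pi$ by the relations
\begin{equation}\label{eq:relations}
[x,gxg^{-1}]=1\qquad\text{for all }g\in\ker(\Pi\to H\rtimes\zz).
\end{equation}
Let $\Gamma_0\subset\Gamma$ be the image of $G$, and put $N=\Gamma'$ and $N_0=\Gamma_0'$.

\begin{prop}\label{prop:group}
The group $N$ is finitely generated and nilpotent of class at most two, with $N/N'=H$. In particular, $\Gamma$ is polycyclic. The subgroup $\Gamma_0$ has finite index, and $N_0/N_0'=A$. Any two elements of $N_0$ representing $a$ and $b$ commute.
\end{prop}

\begin{proof}
Let $M$ be the kernel of $\Gamma\to H\rtimes\zz$. We first show that $M$ is solvable. For each meridian $m$, the $M$--conjugates of $m$ commute with one another. The group they generate meets $M$ in an abelian normal subgroup $M_m$ of $M$, which contains $[m^{\pm1},g]$ for all $g\in M$. Take finitely many meridians $m$ that generate $\Gamma$. The product of the corresponding $M_m$ is solvable. It is normal in $\Gamma$, and $\Gamma$ acts trivially on the quotient of $M$ by it. That quotient is therefore abelian, and $M$ is solvable.

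On any $\Gamma$--invariant abelian subquotient of $M$, the element $[x,gxg^{-1}]$ equals $-(1-x)^2g$. Hence $(x-1)^2$ acts there as zero.

On the finitely generated $\Lambda$--module $N/N'$ the map $t-1$ is surjective, and hence injective. It follows that $M\subset N'$, so $M=N'$ and $N/N'=H$. Lemma~\ref{lem:quadratic}, applied to the $(H\rtimes\zz)$--module $M/M'$, shows that $N/M'$ is nilpotent of class at most two. It is finitely generated because $H$ is. Applying the lemma to the $(\Gamma/M')$--module $M'/M''$ shows that $N/M''$ has class at most three. Such a group is metabelian, so $M'=M''$. Since $M$ is solvable, $M'=1$.

The group $N_0$ maps onto $A\subset H$, so it has finite index in the nilpotent group $N$. The surjection $A\to N_0/N_0'$ is injective because $A\to H$ is. Finally, commutators define a $t$--equivariant map $\ext H\to M$, and $(t-1)^2M=0$. The last assertion now follows from \eqref{eq:divisible}.
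\end{proof}

\section{Choosing the relators}\label{sec:relators}

Let $\cN=\ker(\Pi\to\Gamma)$ and $\cN_0=\ker(G\to\Gamma)$. Note that $\cN_0\subset G''$. A {\it clasp relator} is an element of $\cN$ written in the form $r=[m,m']$, where $m$ and $m'$ are meridians. Since $\Gamma$ is finitely presented, finitely many clasp relators normally generate $\cN$.

Given clasp relators $r_i=[m_i,m_i']$ for $1\le i\le c$, set
$$D_i=(1-m_i)(1-m_i')\in\zz[\Gamma].$$
Let $F$ be the free left $\zz[\Gamma]$--module with basis $e_1,\dots,e_c$. Define $\partial\colon F\to\cN/\cN'$ by $\partial e_i=r_i$, and define a pairing by
$$\Big\langle\sum\alpha_ie_i,\sum\beta_ie_i\Big\rangle=\sum\alpha_iD_i\overline{\beta_i}.$$
In the next section this will be an intersection pairing. We will be able to alter intersection numbers only by elements of $\zz[\Gamma_0]$, and this is the reason for the following result.

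\begin{prop}\label{prop:relators}
There are clasp relators $r_1,\dots,r_c$ that normally generate $\cN$, and elements $u_1,\dots,u_c$, $v_1,\dots,v_c$ of $F$, such that:
\begin{enumerate}
\item each $\partial u_i$ lies in the image of $\cN_0$;
\item the matrix $Q=(\langle u_i,v_j\rangle)$ has entries in $\zz[\Gamma_0]$;
\item the image $Q(t)$ of $Q$ over $\Lambda$ is nonsingular at every root of $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We work with rational coefficients. The integral statement follows on multiplying the $u_i$ and $v_j$ by a suitable positive integer. A group used as a subscript denotes coinvariants. The {\it $\Delta$--part} of a finite dimensional $\qq[t,t^{-1}]$--module is the summand annihilated by a power of $\Delta$.

Let $\cM=(\cN/\cN')\otimes\qq$, a finitely generated module over the Noetherian ring $\qq[\Gamma]$. Let $\cB\subset\cM$ be the $\qq[\Gamma_0]$--submodule spanned by the image of $\cN_0$. Choose a finite index subgroup $N_1\subset N_0$ that is normal in $\Gamma$, and choose $k\ge1$ so that $x^k$ is central in $\Gamma/N_1$. Then $m^k\in x^kN_1\subset\Gamma_0$ for every meridian $m$. Since $N$ is finitely generated and nilpotent, the inclusions $N_1\subset N_0\subset N$ induce isomorphisms on rational homology. In particular, $N$ acts trivially on $H_*(N_1)$.\vskip.05in

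\noindent{\bf Step 1:} {\it A finite dimensional quotient of $\cM$.} Let $\Pi_1\subset\Pi$ be the preimage of $N_1$. The exact sequence
$$H_2(N_1)\to\cM_{N_1}\to H_1(\Pi_1)$$
and Lemma~\ref{lem:finite} show that $\cM_{N_1}$ is finite dimensional. As a $(\Gamma/N_1)$--module it is the sum of its $N$--invariant part, which we identify with $\cM_N$, and a complement with no $N$--invariants. Let $\cE$ be the largest summand of that complement on which all eigenvalues of the central element $x^k$ are $k$th powers of roots of $\Delta$. Let $\cM^+$ be the kernel of the projection $\cM\to\cE$.

No meridian has eigenvalue $1$ on $\cE$, by Lemma~\ref{lem:poly}(1). Also,
\begin{equation}\label{eq:vanish}
H_*(N;\cE)=\big(H_*(N_1)\otimes\cE\big)_{N/N_1}=0.
\end{equation}
Let $\cE_1$ be the $\Delta$--part of $\cE_{N_0}$. Define $\qq[\Gamma_0]$--modules
$$\cE_0=\ker(\cE\to\cE_1),\qquad \cY=\ker(\cM\to\cE_1).$$
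By construction, the $\Delta$--part of $\cM_{N_0}$ is the sum of $\cE_1$ and the $\Delta$--part of $\cM_N$.\vskip.05in

\noindent{\bf Step 2:} {\it The subspace $\cE_0$ generates $\cE$ over $\qq[\Gamma]$.} Otherwise $\cE\otimes\cc$ has an irreducible quotient on which every eigenvalue of $x$ is a root of $\Delta$. There $x^k$ is a scalar, so by Lemma~\ref{lem:poly}(3) $x$ is a scalar. Meridians generate $\Gamma$, so $N$ acts trivially on this quotient. This contradicts $\cE_N=0$.\vskip.05in

\noindent{\bf Step 3:} {\it We have $\cB\subset\cY$, and $(\cY/\cB)_{N_0}$ is finite dimensional with trivial $\Delta$--part.} The map $H_1(G')\to H_1(N_0)$ is an isomorphism. By the five-term exact sequence and its naturality, the image of $\cB$ in $\cM_{N_0}$ equals the image of $H_2(N_0)$. This is also the image of $H_2(N_1)$. Since $N$ acts trivially on $H_2(N_1)$, the image lies in the summand $\cM_N$, where it coincides with the image of $H_2(N)$. In particular, $\cB\subset\cY$.

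The cokernel of $H_2(N)\to\cM_N$ is the kernel of $H_1(\Pi')\to H\otimes\qq$. That kernel is annihilated by $f$, so its $\Delta$--part is trivial. Thus the image of $\cB$ contains the $\Delta$--part of $\cM_N$. Now consider the exact sequence
$$H_1(N_0;\cE_1)\to\cY_{N_0}\to\cM_{N_0}\to\cE_1\to0.$$
The first term is $A\otimes\cE_1$. It is finite dimensional, and its $\Delta$--part is trivial by Lemma~\ref{lem:poly}(3). So the $\Delta$--part of $\cY_{N_0}$ maps isomorphically onto that of $\cM_N$, and the claim follows.\vskip.05in

\noindent{\bf Step 4:} {\it The relators.} For $g\in\cN$, the clasp relator $[x,gxg^{-1}]$ has class $-(1-x)^2g$ in $\cM$. Since $1-x$ is invertible on $\cE_0$, there are finitely many relators $r_j$, $j\in I_1$, of this form whose images in $\cE$ span $\cE_0$.

Let $\mathfrak a\subset\qq[\Gamma]$ be the two-sided ideal generated by $(1-x)^2$. Choose a second finite family of clasp relators $r_i$, $i\in I_2$. We require it to contain normal generators of $\cN$, and also relators whose classes generate the submodule $\mathfrak a\cM^+$. Each $D_i$ is invertible on $\cE$. So by Step 2 there are $\beta_{ij}\in\qq[\Gamma]$ with
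$$r_i^+=r_i-D_i\sum_{j\in I_1}\beta_{ij}r_j\ \in\cM^+ \qquad(i\in I_2).$$
If $r_i$ already lies in $\cM^+$, we take $\beta_{ij}=0$.

We claim that the $r_i^+$ generate $\cM^+$ over $\qq[\Gamma]$. Let $\cV$ and $\cV^+$ be the quotients of $\cM$ and $\cM^+$ by the submodule they generate. Then $\mathfrak a\cV^+=0$, so $N$ acts trivially on $\cV^+$ by Lemma~\ref{lem:quadratic}. Since $\cV/\cV^+=\cE$, equation \eqref{eq:vanish} gives $\cV^+\cong\cV_N$. Hence $\mathfrak a$ annihilates $\cV_N$. The $r_j$ with $j\in I_1$ lie in $\mathfrak a\cM$, so they vanish in $\cV_N$. Then so do the $r_i$ with $i\in I_2$. These generate $\cM$, so $\cV^+=0$, as claimed.

Enlarge the second family by including the conjugates $\gamma r_i\gamma^{-1}$, where $\gamma$ runs through representatives of the cosets $\Gamma_0\backslash\Gamma$. Give such a conjugate the coefficients $\gamma\beta_{ij}$, so that its corrected class is $\gamma r_i^+$. Now the $r_i^+$ generate $\cM^+$ over $\qq[\Gamma_0]$. Together with the $r_j$, $j\in I_1$, they generate $\cY$ over $\qq[\Gamma_0]$. The two families form our list $r_1,\dots,r_c$.\vskip.05in

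\noindent{\bf Step 5:} {\it The vectors.} For $j\in I_1$ and $i\in I_2$ put
$$e_j^+=e_j,\qquad e_i^+=e_i-D_i\sum_{j\in I_1}\beta_{ij}e_j,\qquad
e_j^*=e_j+\sum_{i\in I_2}\overline{\beta_{ij}D_j}\,e_i,\qquad e_i^*=e_i.$$
Direct computation gives $\langle e_i^+,e_j^*\rangle=\delta_{ij}D_i$ for all $i$ and $j$. Let $v_j=\overline{C_j}\,e_j^*$, where
$$C_j=\sum_{0\le l,\,l'<k}m_j^{\,l}\,(m_j')^{l'}.$$
Since $m_j$ and $m_j'$ commute in $\Gamma$,
$$\langle e_i^+,v_j\rangle=\delta_{ij}\big(1-m_j^k\big)\big(1-(m_j')^k\big)\in\zz[\Gamma_0].$$

Let $F_0$ be the free $\qq[\Gamma_0]$--module on the $e_i^+$. By Step 4, $\partial$ maps $F_0$ onto $\cY$. Let $F_1\subset F_0$ be the preimage of $\cB$. The image of $F_1$ in $(F_0)_{N_0}=\qq[t,t^{-1}]^c$ has cokernel $(\cY/\cB)_{N_0}$. By Step 3, this image is free of rank $c$, and the determinant of a basis has no root in common with $\Delta$. Lift such a basis to $u_1,\dots,u_c\in F_1$. Properties (1) and (2) are immediate. Property (3) holds because $1-t^k$ is nonzero at the roots of $\Delta$.
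\end{proof}

We fix these relators, and with them the integer $c$.

\section{Constructing the disks}\label{sec:disks}

We write $E(K)$ for the exterior of a knot, $M_K$ for its zero surgery, and $\sigma_K$ for its Levine--Tristram signature function. Suppose that $W$ is a compact oriented topological four-manifold with boundary $M_K$, and that the abelianization of $\pi_1(M_K)$ extends over $W$. Then for all but finitely many $\omega$ on the unit circle,
\begin{equation}\label{eq:sig}
\sigma_K(\omega)=\sign_\omega W-\sign W,
\end{equation}
where $\sign_\omega$ is the signature twisted by $t\mapsto\omega$. The same expression computes the difference of signature functions across a cobordism. See \cite{powell} for the topological case. With this convention, the left-handed trefoil has signature $+2$.

Equivariant intersection numbers in a cover are written $\lambda(\alpha,\beta)=\sum_\gamma(\alpha\cdot\gamma\beta)\gamma$. The {\it group} of a disk is the fundamental group of its exterior. We write $U$ for a matrix of the form $\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$.

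\subsection{Changing the boundary of a disk}

\begin{lemma}\label{lem:split}
Let $K$ bound an immersed disk in $B^4$ with exterior $X$ and group $\Gamma$. Let $\zeta\subset E(K)$ be a link whose components are null-homotopic in $X$, and which in $S^3$ is a split union of Hopf links. Form $X^+$ by attaching zero-framed $2$--handles along $\zeta$. Suppose that there are classes $S_i\in\pi_2(X^+)$ that map to the standard basis of $H_2(B^4\cup\text{handles})$ and have equivariant intersection matrix $U$.

Then the knot in $S^3$ obtained from $K$ by surgery on $\zeta$ bounds an immersed disk in $B^4$ with group $\Gamma$ and with the same signed numbers of double points. The two disks induce the same homomorphism $\pi_1(E(K)-\zeta)\to\Gamma$.
\end{lemma}

\begin{proof}
Each $S_i$ has integral square zero, so it is represented by a framed immersion. Its self-intersection invariant $\mu$ satisfies $\mu+\bar\mu=0$. In an oriented manifold this forces $\mu=0$. Thus the first half of the $S_i$ have vanishing intersections and self-intersections, and the second half are framed algebraic duals for them.

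Polycyclic groups are good. The sphere embedding theorem \cite{fq,dET,prt} therefore represents the first half of the $S_i$ by disjoint framed embedded spheres in $X^+$ that have geometric duals. Surgery on these spheres preserves the fundamental groups of $X^+$ and of $B^4\cup\text{handles}$, and it kills the second homology of the latter. The result is a contractible manifold with boundary $S^3$, which is homeomorphic to $B^4$ \cite{fq}. It contains the original disk, now bounded by the surgered knot.
\end{proof}

\subsection{A symmetric disk}

Place the ribbon concordance from $R$ to $R^+$ in $S^3\times[0,1]$. Represent $m_i$ and $m_i'$ by meridians of $R^+$ joined to the base point by paths $p_i$ and $p_i'$. Choose disjoint embedded arcs $\alpha_i$, with ends on $R^+$, homotopic to $p_i^{-1}p_i'$. Continue the concordance as a product up to level $2$. Between levels $2$ and $3$, push a thin finger of the knot along each $\alpha_i$. Between levels $3$ and $4$, pass the tip of each finger through the strand at the far end of its arc.

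The result is an immersed annulus with $c$ double points. Let $Y\supset C$ be its exterior. Read in either direction, the last stage attaches one $2$--cell for each double point, along the commutator of the two meridians there \cite{casson}. So $\pi_1(Y)=\Gamma$, and the group of the knot at level $4$ maps onto $\Gamma$. Tildes will denote $\Gamma$--covers.

Let $V_i\subset Y-C$ be the union of a normal disk to $\alpha_i$ at level $3/2$ and the vertical annulus that runs from its boundary up to level $4$, encircling the finger.

\begin{lemma}\label{lem:finger}
With suitable orientations and lifts of the $V_j$, there are classes $e_i\in H_2(\widetilde Y,\widetilde C)$ with $\partial e_i=r_i\in H_1(\widetilde C)=\cN/\cN'$ and $\lambda(e_i,V_j)=\delta_{ij}D_i$.
\end{lemma}

\begin{proof}
A path following the $i$th finger passes through the circle $\partial V_i$. It differs from a parallel path outside that circle by a meridian $w_i$ of $V_i$. Hence, in the complement of the $V_j$, the $i$th cell is attached along
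$$[w_im_iw_i^{-1},m_i']=w_im_iw_i^{-1}m_i'w_im_i^{-1}w_i^{-1}(m_i')^{-1}.$$
Shrinking the four occurrences of $w_i^{\pm1}$ across $V_i$ gives a homotopy from this loop to $r_i\subset C$. Let $e_i$ be the union of the cell and the homotopy. Its four intersections with $V_i$ contribute $1-m_i+m_im_i'-m_i'=D_i$, and it misses the other $V_j$.
\end{proof}

Double the annulus by reflection in level $4$. Then remove from $S^3\times[0,8]$ a neighborhood of a vertical arc on the annulus. This gives an immersed disk in $B^4$ bounded by $K_0=R\cs-R$, with $c$ positive and $c$ negative double points.

Its exterior $X$ is the double of $Y$ along the middle level. That level carries the fundamental group of each half, so $\pi_1(X)=\Gamma$. The reflection lifts to an orientation-reversing involution $\iota$ of $\widetilde X$ that commutes with $\Gamma$. The image of the group of $K_0$ is $\Gamma_0$. Let $\widetilde E$ be the component of the preimage of $E(K_0)$ that contains the base point. It is invariant under $\iota$ and $\Gamma_0$. For $\gamma\notin\Gamma_0$ it is disjoint from $\gamma\widetilde E$, so the integer $\alpha\cdot\gamma\beta$ is defined for all $\alpha,\beta\in H_2(\widetilde X,\widetilde E)$.

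Now use Proposition~\ref{prop:relators}. Regard each $u_i$ as a combination of the classes in Lemma~\ref{lem:finger}. By property (1), after adding a chain in $\widetilde C$ its boundary lies in $\widetilde E$. Regard each $v_j$ as a combination of the disks $V_l$, so that $\lambda(u_i,v_j)=Q_{ij}$. Define
$$\hat u_i=u_i+\iota u_i,\qquad \hat v_j=v_j-\iota v_j,$$
and let $\mathcal D\subset H_2(\widetilde X,\widetilde E)$ be their $\zz[\Gamma_0]$--span. The involution $\iota$ fixes each $\hat u_i$, negates each $\hat v_j$, and reverses orientation. So the intersection numbers among the $\hat u_i$ vanish wherever they are defined, and so do those among the $\hat v_j$. Moreover, $\lambda(\hat u_i,\hat v_j)=2Q_{ij}\in\zz[\Gamma_0]$. Therefore
\begin{equation}\label{eq:orthogonal}
\alpha\cdot\gamma\beta=0\qquad\text{for all }\alpha,\beta\in\mathcal D\text{ and }\gamma\notin\Gamma_0.
\end{equation}

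Since $\cN_0\subset G''$, the boundary of a class in $\mathcal D$ is trivial in the Alexander module of $K_0$. As $H_2(E(K_0);\Lambda)=0$, each class in $\mathcal D$ determines a unique class in $H_2(X;\Lambda)$. By the same symmetry, the classes determined by the $\hat u_i$ and $\hat v_j$ have intersection matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}0&2Q(t)\\ 2Q(t)^*&0\end{pmatrix}.
\end{equation}

\subsection{Making the signature bound sharp}

Choose a root of unity $\omega_0\ne1$ at which $Q(t)$ is nonsingular, and let $\Phi$ be its minimal polynomial. For $i=1,2$, let $\cO_i$ be the localization of $\cc[t,t^{-1}]$ at $(t-\omega_i)$.

\begin{prop}\label{prop:sharp}
There is a knot $K_1$ with the following properties.
\begin{enumerate}
\item It bounds an immersed disk with $c$ double points of each sign and group $\Gamma$. The image of its group is $\Gamma_0$, and a meridian maps to $x$.
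\item Its signature function equals $2c$ on punctured neighborhoods of $\omega_1$ and $\omega_2$, and equals $-2c$ on a punctured neighborhood of $\omega_0$.
\item $H_1(M_{K_1};\cO_i)\cong\big(\cO_i/(t-\omega_i)\big)^2$ for $i=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent{\bf Step 1:} For a large integer $\kappa$, define classes in $\mathcal D$ by
$$z_i^+=\kappa\Delta(x)\Big(\hat u_i+\sum_jQ_{ij}\hat v_j\Big),\qquad
z_i^-=\kappa\Phi(x)\Big(\hat u_i-\sum_jQ_{ij}\hat v_j\Big).$$
Put $d_i=z_i^++z_i^-$ and $d_{c+i}=z_i^+-z_i^-$. Let $\cG(t)$ be the intersection matrix of the corresponding $2c$ classes in $H_2(X;\Lambda)$. The $z_i^+$ vanish at $\omega_1$ and $\omega_2$, and the $z_i^-$ vanish at $\omega_0$. By \eqref{eq:gram},
$$\cG=\begin{pmatrix}-Z&Z\\ Z&-Z\end{pmatrix}\text{ at }\omega_1,\omega_2,\qquad
\cG=\begin{pmatrix}Z&Z\\ Z&Z\end{pmatrix}\text{ at }\omega_0.$$
Here $Z=4\kappa^2|\Phi|^2QQ^*$ in the first case and $Z=4\kappa^2|\Delta|^2QQ^*$ in the second. Each of these is $\kappa^2$ times a fixed positive definite matrix. Splitting $\cc^{2c}$ into vectors $(y,y)$ and $(y,-y)$ shows that, for large $\kappa$, the matrix $U-\cG$ is positive definite at $\omega_1$ and $\omega_2$ and negative definite at $\omega_0$.\vskip.05in

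\noindent{\bf Step 2:} Represent $\partial d_i$ by a loop in $\widetilde E$, and let $\zeta_i\subset E(K_0)$ be its projection. After a homotopy in $E(K_0)$, the link $\zeta$ is in $S^3$ a split union of Hopf links with linking matrix $U$. Attach zero-framed handles along $\zeta$ to obtain $X^+$. Capping off $d_i$ with a core gives a class $S_i\in H_2(\widetilde X^+)=\pi_2(X^+)$. By \eqref{eq:orthogonal}, $\lambda(S_i,S_j)$ lies in $\zz[\Gamma_0]$. Its augmentation is $U_{ij}$.

Thus the matrix $(\lambda(S_i,S_j))-U$ has entries in the augmentation ideal $\mathcal I$ of $\zz[\Gamma_0]$. A diagonal entry has the form $\mu+\bar\mu+e$, with $\mu\in\zz[\Gamma]$ and $e\in\zz$. Discarding the terms of $\mu$ outside $\Gamma_0$ and subtracting the augmentation of what remains, we can write it as $\xi+\bar\xi$ with $\xi\in\mathcal I$.

We remove these errors by a further homotopy of $\zeta$. Take two arcs from $\zeta_i$ to $\zeta_j$ that are parallel in $S^3-\zeta$ but pass on opposite sides of a strand of $K_0$. Clasp $\zeta_i$ with $\zeta_j$ along both arcs, with opposite signs. The clasps cancel in $S^3$, so the link type of $\zeta$ is unchanged. Extend the $S_i$ by the trace of this homotopy in a collar of $E(K_0)$, keeping the framings zero. Then $\lambda(S_i,S_j)$ changes by $\xi=\pm g(1-m)$, or by $\xi+\bar\xi$ if $i=j$. The arcs can be chosen to realize any $g\in\Gamma_0$ and any $\Gamma_0$--conjugate $m$ of $x$. Such elements span $\mathcal I$ additively. So we can arrange that $\lambda(S_i,S_j)=U_{ij}$ without changing the classes $d_i$.

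Let $K_1$ be the knot obtained from $K_0$ by surgery on $\zeta$. Lemma~\ref{lem:split} gives (1), since $\pi_1(E(K_0)-\zeta)$ maps onto both knot groups.\vskip.05in

\noindent{\bf Step 3:} Let $T$ be $E(K_0)\times I$ with the handles attached. The $\zeta_i$ are trivial in the Alexander module. Hence $H_1(T;\Lambda)=H_1(E(K_0);\Lambda)$, and $H_2(T;\Lambda)$ is free, with one basis element $h_i$ for each handle. In $H_2(X^+;\Lambda)$, the class $S_i$ is the sum of $h_i$ and the class in $H_2(X;\Lambda)$ determined by $d_i$. Classes from $X$ and from $T$ are orthogonal, so the intersection matrix of the $h_i$ is $U-\cG(t)$.

The signature function of $K_0$ and the ordinary signature of $T$ both vanish, so (2) follows from \eqref{eq:sig} and Step 1. Since $U-\cG$ is invertible over $\cO_i$, the exact sequence of $(T,E(K_1))$ gives $H_1(E(K_1);\cO_i)\cong H_1(E(K_0);\cO_i)$. As $\omega_i$ is a simple root of $\Delta$, this proves (3).
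\end{proof}

\subsection{Infection}

The group $\Gamma_0$ is finitely presented. So the kernel of $\pi_1(E(K_1))\to\Gamma_0$ is normally generated by finitely many curves $\eta_1,\dots,\eta_l$, which we may take to form an unlink in $S^3$. For a knot $J$, let $K_J$ be the knot obtained from $K_1$ by infection with $J$ along every $\eta_j$. That is, we regard a tubular neighborhood of $\eta_j$ as the exterior of an unknot and replace it with $E(J)$. The $\eta_j$ are null-homologous, so $K_J$ has the same Alexander module and signature function as $K_1$.

\begin{lemma}\label{lem:infect}
If $J$ has Arf invariant zero, then $K_J$ bounds an immersed disk with $c$ double points of each sign.
\end{lemma}

\begin{proof}
The knot $J$ is obtained from the unknot by pass moves \cite{kauffman}. Each pass move is surgery on a zero-framed Hopf link whose components are null-homologous in the knot exterior. So $K_J$ is obtained from $K_1$ by surgery on a split union of Hopf links, each component of which is null-homologous in a neighborhood of some $\eta_j$.

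These neighborhoods lift to the universal cover of the exterior of the disk in Proposition~\ref{prop:sharp}. Cap off the core of each handle with a surface in a chosen lift of its neighborhood. The resulting classes are disjoint from all their nontrivial translates and from those of one another, so their equivariant intersection matrix is the linking matrix $U$. Now apply Lemma~\ref{lem:split}.
\end{proof}

\section{Crossing changes and Heisenberg extensions}\label{sec:heis}

\subsection{Slicing manifolds}
Suppose that $n_+$ changes from positive to negative and $n_-$ changes from negative to positive convert a knot $K$ into a slice knot $K'$. Each change is $\pm1$ surgery on a circle that bounds a disk meeting $K$ twice, with opposite signs. Let $T$ be $E(K)\times I$ with $2$--handles attached along these circles. Let $W_1$ be the exterior of a slice disk for $K'$. The associated {\it slicing manifold} is
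$$W=T\cup_{E(K')}W_1.$$
It is the exterior of a null-homologous disk in a punctured connected sum of $n_+$ copies of $\cc P^2$ and $n_-$ copies of $\overline{\cc P}{}^2$. Thus
$$\partial W=M_K,\qquad H_1(W)=\zz,\qquad \chi(W)=n_++n_-,\qquad \sign W=n_+-n_-.$$

Let $\ff$ be a field. The modules $H_0$ and $H_1$ of $W$ over $\ff[t,t^{-1}]$ are torsion, and by duality so is $H_3$. Hence $H_2$ has rank $n_++n_-$. With \eqref{eq:sig}, this gives the classical bound
\begin{equation}\label{eq:classical}
-2n_+\le\sigma_K(\omega)\le2n_-
\end{equation}
for all but finitely many $\omega$. The same bound holds if $K$ bounds an immersed disk with $n_+$ positive and $n_-$ negative double points, since blowing up the double points gives a null-homologous disk in the same connected sum.

\subsection{The lifting argument}
We now prove the proposition stated in the introduction.\vskip.05in

\noindent{\bf Proposition~\ref{prop:key}.} {\it Let $W$ be a slicing manifold for $K$. Let $\bar H$ be a quotient $\Lambda$--module of $H_1(W;\Lambda)$ that is free abelian of finite rank, and let $\bar A\subset \bar H$ be the image of the Alexander module of $K$. Let $g$ and $h$ lie in the commutator subgroup of the group of $K$, and suppose that for an odd prime $p$ some $t$--invariant alternating form $\bar A\times\bar A\to\ff_p$ is nonzero on their images. Then there are a finite $p$--group $P$ and a homomorphism $\pi_1(W)\to P\rtimes\zz$, lifting the abelianization, under which $[g,h]$ is nontrivial.}

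\begin{proof}
\noindent{\bf Step 1:} Since $\bar H$ is free abelian, $\ext\bar A$ embeds in $\ext\bar H$. So there is an inclusion of $\Lambda$--modules
$$L_0=\ext\bar A\big/(t-1)\ext\bar A\ \subset\ L_1=\ext\bar H\big/(t-1)\ext\bar A.$$
Let $\mathfrak m=(p,t-1)\subset\Lambda$. By hypothesis, $g\wedge h\notin\mathfrak mL_0$. Thus $g\wedge h$ is nonzero in the localization $(L_0)_{\mathfrak m}\subset(L_1)_{\mathfrak m}$. By Krull's intersection theorem, it is nonzero in $L=L_1/\mathfrak m^jL_1$ for some $j$. The module $L$ is finite, and it is annihilated by $p^j$ and by $(t-1)^j$.

Give $\widehat H=\bar H\times L$ the product
$$(y,z)(y',z')=(y+y',\,z+z'+y\wedge y'),$$
and let $t$ act on both factors. Then $\widehat H\rtimes\zz$ is an extension of $\bar H\rtimes\zz$ with kernel $L$.\vskip.05in

\noindent{\bf Step 2:} We show that the natural map $\pi_1(T)\to\bar H\rtimes\zz$ lifts to $\widehat H\rtimes\zz$. Its image is $\bar A\rtimes\zz$. Let $\bar L_0$ be the image of $L_0$ in $L$. Since $t$ acts trivially on $\bar L_0$, the subgroup $(\bar A\times\bar L_0)\rtimes\zz$ is a central extension of $\bar A\rtimes\zz$. As $H^2(E(K);\bar L_0)=0$, the map from the group of $K$ lifts to this subgroup.

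Up to conjugacy, the attaching circle of each handle is $x^{-1}\gamma x\gamma^{-1}$ for some $\gamma$ in the commutator subgroup of the group of $K$. It is trivial in $\bar A\rtimes\zz$, so $t$ fixes the image of $\gamma$ in $\bar A$. But $t-1$ is surjective on $\bar H$, and hence injective. So $\gamma$ maps to zero in $\bar A$, its lift is central, and the attaching circle lifts to the identity. The lift therefore descends to $\pi_1(T)$.\vskip.05in

\noindent{\bf Step 3:} The obstruction to lifting $\pi_1(W)\to\bar H\rtimes\zz$ lies in $H^2(W;L)$, with local coefficients. By Step 2 it vanishes on $T$. The pair $(W_1,E(K'))$ has trivial integral homology, and $L$ has a finite filtration whose quotients have trivial action. Hence
$$H^2(W,T;L)=H^2(W_1,E(K');L)=0,$$
and a lift $\pi_1(W)\to\widehat H\rtimes\zz$ exists. Any such lift sends $[g,h]$ to $2\,g\wedge h\in L$, which is nonzero. Take $P$ to be the quotient of $\widehat H$ by the $t$--invariant central subgroup $p^j\bar H\times0$.
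\end{proof}

\noindent{\bf Note.} Step 2 is where crossing changes differ from general double points: the loop $\gamma$ belongs to the knot group. In \eqref{eq:relations}, the loop $g$ ranges over a subgroup of $\Pi$ that accounts for all of $\ext H$.

\section{Bounds on the slicing number and signed slicing number}\label{sec:bounds}

Fix $n\ge1$. For a closed oriented three-manifold $M$ and a homomorphism $\varphi$ from $\pi_1(M)$ to a finite group, let $\rho(M,\varphi)$ be the normalized signature defect. If $\varphi$ extends over a topological four-manifold $W$ with boundary $M$, and $W_\varphi$ is the associated cover, then
$$\rho(M,\varphi)=\frac{\sign W_\varphi}{\deg(W_\varphi\to W)}-\sign W.$$
By the Cheeger--Gromov bound \cite{cheeger-gromov,cha-cg}, there is a constant $B$ with $|\rho(M_{nK_1},\varphi)|\le B$ for all $\varphi$. Here $nK_1$ denotes the $n$--fold connected sum.

Choose an even integer $\nu>B+2(c+1)n+1$. Let $J$ be the connected sum of $\nu$ left-handed trefoils, which has Arf invariant zero, and set
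$$K=nK_J.$$
In the next two lemmas, $W$ is a slicing manifold for $K$ with $n_-\le(c+1)n$. There is no restriction on $n_+$.

\subsection{The infection curves}

\begin{lemma}\label{lem:force}
Let $P$ be a finite $p$--group, and let $\varphi\colon\pi_1(W)\to P\rtimes\zz$ lift the abelianization. Then the restriction of $\varphi$ to the group of each summand $K_J$ factors through the natural map to $\Gamma_0$.
\end{lemma}

\begin{proof}
The group of each copy of $E(J)$ maps into $P$. A nilpotent quotient of a knot group is cyclic, so $\varphi$ induces a homomorphism $\varphi_1$ on $\pi_1(M_{nK_1})$. We must show that $\varphi_1$ kills every infection curve $\eta$. Let $o(\eta)$ be the order of $\varphi_1(\eta)$, a power of $p$.

Let $k$ be a multiple of the order of the automorphism of $P$. Compose both homomorphisms with the projection to $P\rtimes\zz/k$. The standard infection formula gives
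$$\rho(M_K,\varphi)=\rho(M_{nK_1},\varphi_1)+\sum_\eta\frac1{o(\eta)}\sum_{\omega^{o(\eta)}=1}\sigma_J(\omega).$$
(See \cite[Lemma 2.3]{chl}. It also follows from the trace of the surgeries in Lemma~\ref{lem:infect}, whose intersection form in the cover splits over the components of the preimages of the solid tori.) The function $\sigma_J$ is nonnegative, and it equals $2\nu$ on an arc comprising two thirds of the circle. So each $\eta$ with $o(\eta)>1$ contributes at least $\nu$. If there is such a curve, then $\rho(M_K,\varphi)\ge\nu-B$.

On the other hand, let $W_k$ be the $k$--fold cyclic cover of $W$. The module $\ff_p[P]$ has a filtration with trivial one-dimensional quotients, so
$$b_2(W_\varphi)\le\dim H_2(W_\varphi;\ff_p)\le|P|\dim H_2(W_k;\ff_p).$$
Over $\ff_p[t,t^{-1}]$, the module $H_2(W)$ has rank $n_++n_-$ and $H_1(W)$ is torsion. Hence $\dim H_2(W_k;\ff_p)-k(n_++n_-)$ is bounded independently of $k$. For large $k$ we obtain
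$$\rho(M_K,\varphi)\le(n_++n_-+1)-(n_+-n_-)=2n_-+1<\nu-B.$$
Thus $o(\eta)=1$ for every $\eta$.
\end{proof}

\subsection{The Alexander module}

Let $\bar H$ be the image of $H_1(W;\Lambda)$ under projection to the $\Delta$--part of $H_1(W;\qq[t,t^{-1}])$. It is a finitely generated $\Lambda$--module that is $\zz$--torsion free and is annihilated by a power of $\Delta$. Since $\Delta$ is monic with constant term $1$, the group $\bar H$ is free abelian of finite rank. Let $\bar A\subset\bar H$ be the image of the Alexander module of $K$.

Apply Lemma~\ref{lem:force} with $P=\bar H/p^j\bar H$ for all $j$. It shows that the map from the group of each summand to $\bar H\rtimes\zz$ factors through $\Gamma_0$. Since $N_0/N_0'=A$, we obtain a surjection of $\Lambda$--modules
$$\psi\colon A^n\to\bar A.$$
Set $\delta=n_--cn$. This is nonnegative, by \eqref{eq:classical} and Proposition~\ref{prop:sharp}(2).

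\begin{lemma}\label{lem:rank}
The kernel of $\psi$ is free abelian of rank at most $16\delta$.
\end{lemma}

\begin{proof}
Let $\Psi(t)$ be a matrix for the intersection form on $H_2(W;\cc[t,t^{-1}])$ modulo torsion. It has size $n_++n_-$. Its determinant is nonzero because the homology of $M_K$ is torsion. Fix $i\in\{1,2\}$. For $\omega\ne\omega_i$ close to $\omega_i$, equation \eqref{eq:sig} gives $\sign\Psi(\omega)=2cn+n_+-n_-$. So $\Psi(\omega)$ has exactly $\delta$ negative eigenvalues.

Now take coefficients in the discrete valuation ring $\cO_i$. We have $H_0(M_K)=H_2(M_K)=0$, and so an exact sequence
$$0\to H_2(W)\to H_2(W,M_K)\to H_1(M_K)\to H_1(W)\to H_1(W,M_K)\to0.$$
Let $r$ be the length of the image of $H_1(M_K)$ in $H_1(W)$, and let $\mathcal K$ be the kernel of that map. By duality and universal coefficients, the torsion submodules of $H_2(W,M_K)$ and $H_2(W)$ have the same lengths as $H_1(W)$ and $H_1(W,M_K)$, respectively. These lengths differ by $r$. The snake lemma then shows that $\mathcal K$ maps onto $\operatorname{coker}\Psi$ with kernel of length $r$. Writing $s=\len(\operatorname{coker}\Psi)$, we get
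$$2n=\len H_1(M_K)=s+2r.$$

By Proposition~\ref{prop:sharp}(3), $t-\omega_i$ annihilates $H_1(M_K)$, and hence it annihilates $\operatorname{coker}\Psi$. So $\Psi(\omega_i)$ has nullity $s$, and $\det\Psi$ vanishes to order exactly $s$ at $\omega_i$. The eigenvalues of the Hermitian matrices $\Psi(\omega)$ can be parametrized analytically along the circle. Exactly $s$ of them vanish at $\omega_i$, each to first order, so each of these is negative on one side of $\omega_i$. Therefore $s\le2\delta$, and $r\ge n-\delta$.

The module $A^n\otimes_\Lambda\cO_i$ has length $n$, and $\bar A\otimes_\Lambda\cO_i$ has length $r$. So $\Delta_i$ occurs with multiplicity at most $\delta$ in the characteristic polynomial of $t$ on $\ker\psi$. The degrees of $\Delta_1$ and $\Delta_2$ add up to $16$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
By Lemma~\ref{lem:infect}, $K$ bounds an immersed disk with $cn$ double points of each sign. Its signature function takes each of the values $2cn$ and $-2cn$ on an open arc. So \eqref{eq:classical} proves (1), as well as the bound on changes from positive to negative in (2).

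Suppose that $K$ has a slicing manifold $W$ with $n_-<cn+n/32$. Then Lemmas~\ref{lem:force} and \ref{lem:rank} apply, and $32\delta<n$. For each $\alpha\in\{2,2^{-1}\}$, the kernel of
$$A^n\otimes_\Lambda\ff_p(\alpha)\to\bar A\otimes_\Lambda\ff_p(\alpha)$$
is a quotient of $\ker\psi$, so it has dimension at most $16\delta$. It therefore meets at most $16\delta$ of the $n$ summands nontrivially. Choose a summand that meets neither of the two kernels.

The maps $\chi_1$ and $\chi_2$ on this copy of $A$ extend to $\Lambda$--homomorphisms $\bar A\to\ff_p(2)$ and $\bar A\to\ff_p(2^{-1})$. Their exterior product is a $t$--invariant alternating form on $\bar A$. On the elements $a$ and $b$ of the chosen summand it takes the value $\chi_1(a)\chi_2(b)\ne0$.

Choose $g$ and $h$ in the commutator subgroup of the group of that summand whose images in $N_0$ represent $a$ and $b$. Proposition~\ref{prop:key} gives a homomorphism $\pi_1(W)\to P\rtimes\zz$ under which $[g,h]$ is nontrivial. By Lemma~\ref{lem:force}, its restriction to the summand factors through $\Gamma_0$. But $g$ and $h$ commute in $\Gamma_0$, by Proposition~\ref{prop:group}. This contradiction proves (2).
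\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:signs} with $n=32m$.
\end{proof}

\section{The smooth category and concordance invariance}\label{sec:smooth}

A smoothly slice knot is topologically slice, so our lower bound holds for the smooth slicing number as well. The symmetric disk bounded by $K_0$ is smooth. The one non-smooth step is Lemma~\ref{lem:split}, and we do not know the smooth clasp numbers of our examples. It would be enough to find a smooth immersed disk for the knot of Theorem~\ref{thm:signs} with fewer than $2cn+n/32$ double points.

In the smooth category, Owens and Strle \cite[Proposition 2.1]{os} use Morse theory to factor any immersed disk as a concordance, followed by crossing changes, followed by a slice disk. It follows that $c_4(K)$ is the minimum of $u_s$ over the concordance class of $K$. That argument is not available for locally flat disks. By Theorem~\ref{thm:main}, either the topological slicing number is not a topological concordance invariant, or some locally flat immersed disk admits no such factorization. We do not know which of these holds.

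\begin{thebibliography}{99}

\bibitem{dET} S.~Behrens, B.~Kalm\'ar, M.~H.~Kim, M.~Powell and A.~Ray (eds.), {\it The disc embedding theorem}, Oxford University Press, 2021.

\bibitem{bf} M.~Borodzik and S.~Friedl, {\it The unknotting number and classical invariants II}, Glasg. Math. J. {\bf 56} (2014).

\bibitem{burde} G.~Burde, {\it Alexanderpolynome Neuwirthscher Knoten}, Topology {\bf 5} (1966).

\bibitem{casson} A.~Casson, {\it Three lectures on new infinite constructions in 4-dimensional manifolds}, in \`A la recherche de la topologie perdue, Progr. Math. {\bf 62}, Birkh\"auser, 1986.

\bibitem{cg} A.~Casson and C.~McA.~Gordon, {\it Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. {\bf 62}, Birkh\"auser, 1986.

\bibitem{cha-p} J.~C.~Cha, {\it Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. {\bf 12} (2010).

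\bibitem{cha-cg} J.~C.~Cha, {\it A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. {\bf 69} (2016).

\bibitem{cop} J.~C.~Cha, K.~Orr and M.~Powell, {\it Whitney towers and abelian invariants of knots}, arXiv:1606.03608.

\bibitem{cheeger-gromov} J.~Cheeger and M.~Gromov, {\it Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. {\bf 21} (1985).

\bibitem{cft} T.~Cochran, S.~Friedl and P.~Teichner, {\it New constructions of slice links}, Comment. Math. Helv. {\bf 84} (2009).

\bibitem{chl} T.~Cochran, S.~Harvey and C.~Leidy, {\it Knot concordance and higher-order Blanchfield duality}, Geom. Topol. {\bf 13} (2009).

\bibitem{ct} T.~Cochran and P.~Teichner, {\it Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. {\bf 137} (2007).

\bibitem{ds} A.~Daemi and C.~Scaduto, {\it Chern--Simons functional, singular instantons, and the 4-dimensional clasp number}, J. Eur. Math. Soc. {\bf 26} (2024).

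\bibitem{fp} P.~Feller and J.~Park, {\it A note on the four-dimensional clasp number of knots}, arXiv:2009.01815.

\bibitem{fq} M.~Freedman and F.~Quinn, {\it Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{ft} S.~Friedl and P.~Teichner, {\it New topologically slice knots}, Geom. Topol. {\bf 9} (2005).

\bibitem{gordon} C.~McA.~Gordon, {\it Ribbon concordance of knots in the 3-sphere}, Math. Ann. {\bf 257} (1981).

\bibitem{hh} P.~Hall and G.~Higman, {\it On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) {\bf 6} (1956).

\bibitem{jategaonkar} A.~V.~Jategaonkar, {\it Integral group rings of polycyclic-by-finite groups}, J. Pure Appl. Algebra {\bf 4} (1974).

\bibitem{kauffman} L.~Kauffman, {\it On knots}, Ann. of Math. Studies {\bf 115}, Princeton University Press, 1987.

\bibitem{liv-slicing} C.~Livingston, {\it The slicing number of a knot}, Algebr. Geom. Topol. {\bf 2} (2002), 1051--1060.

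\bibitem{liv-sig} C.~Livingston, {\it Signature invariants related to the unknotting number}, arXiv:1710.10530.

\bibitem{my} H.~Murakami and A.~Yasuhara, {\it Four-genus and four-dimensional clasp number of a knot}, Proc. Amer. Math. Soc. {\bf 128} (2000), 3693--3699.

\bibitem{owens} B.~Owens, {\it On slicing invariants of knots}, Trans. Amer. Math. Soc. {\bf 362} (2010), 3095--3106.

\bibitem{os} B.~Owens and S.~Strle, {\it Immersed disks, slicing numbers and concordance unknotting numbers}, Comm. Anal. Geom. {\bf 24} (2016), 1107--1138.

\bibitem{pp} J.~Park and M.~Powell, {\it A ribbon obstruction and derivatives of knots}, Israel J. Math. {\bf 250} (2022).

\bibitem{powell} M.~Powell, {\it The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications {\bf 26} (2017).

\bibitem{prt} M.~Powell, A.~Ray and P.~Teichner, {\it The 4-dimensional disc embedding theorem and dual spheres}, arXiv:2006.05209.

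\bibitem{roseblade} J.~E.~Roseblade, {\it Applications of the Artin--Rees lemma to group rings}, Symposia Mathematica {\bf 17}, Academic Press, 1976.

\end{thebibliography}

\end{document}
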